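\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\codim}{codim}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\R{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\G{\mathfrak{G}}
\def\g{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\la{\lambda}

\title{Recursion operators and differential substitutions of the MKdV equations related to Kac-Moody algebras: a complete description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all rational recursion operators, local symmetries and differential substitutions, without explicit dependence on $x$ and $t$, of every nontrivial mKdV equation related to an affine Kac-Moody algebra. Each rational recursion operator is a rational function of the master one, so its order is a multiple of the Coxeter number $h$. Each symmetry belongs to the hierarchy. Each substitution is equivalent to the Miura map of a proper subset of the Dynkin diagram, with one family of exceptions: for algebras of height 1 and equations of order less than $h$, every special vertex gives one more substitution. Equations with degenerate dispersion are included. The first nontrivial mKdV systems for $D_4^{(1)}$, $D_4^{(2)}$ and $D_4^{(3)}$ have exactly 35, 15 and 7 nonequivalent substitutions, counting the identity.
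\end{abstract}

\tableofcontents

\section{Introduction}

Two of the oldest tools of soliton theory are the Miura map \cite{Miura}, which sends the mKdV equation to the KdV equation, and the recursion operator \cite{AKNS,Olver}, which generates their hierarchies.

Both were extended to a large class of systems after Mikhailov introduced the reduction group \cite{Mikh} and Drinfeld and Sokolov \cite{DS} attached an mKdV hierarchy to each affine Kac-Moody algebra. In \cite{DS} every vertex of the Dynkin diagram gives a Miura map to a system of KdV type. The intermediate, partially modified systems were studied in \cite{dGHM}. Feigin and Frenkel \cite{FF} and Enriquez and Frenkel \cite{EF} identified the space of jets of the mKdV fields with a homogeneous space of the nilpotent part of the Kac-Moody group.

G\"urses, Karasu and Sokolov \cite{GKS} computed recursion operators for several Drinfeld-Sokolov systems and noticed that in their examples the order equals the Coxeter number. The spectral theory of recursion operators with Coxeter reduction was developed in \cite{GY}. Gerdjikov, Stefanov, Iliev, Boyadjiev, Smirnov, Matveev and Pavlov \cite{D4} generated the hierarchies of $D_4^{(1)}$, $D_4^{(2)}$ and $D_4^{(3)}$ by a master recursion operator $\bm\Lambda$ and wrote down their first members. Algebras of type $A$ are treated in \cite{GMSV,G21}. These papers construct a recursion operator, but do not decide whether there are others.

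For substitutions, Sokolov \cite{Sok} reduced the search for all substitutions starting from a given scalar equation to the calculation of its pseudosymmetries. The substitutions ending at a given equation were studied in \cite{DS2,Igonin}, where the classification results also concern scalar equations. Many substitutions between two-component systems are listed in \cite{MB}. The authors of \cite{D4} asked for a transformation linking their $D_4^{(3)}$ system to one found by the symmetry approach. Recently Mikhailov, Novikov and Wang \cite{MNW} classified the homogeneous polynomial two-component hierarchies starting at orders 3 and 5. They linked the non-triangular S-integrable ones by explicit substitutions to the Drinfeld-Sokolov systems of rank two, including $D_4^{(3)}$.

The purpose of this paper is to prove completeness, for all algebras at once. We fix a \emph{single} equation of order $n>1$ in the mKdV hierarchy of an arbitrary affine algebra and show the following.
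\begin{enumerate}
\item Its rational recursion operators are exactly the operators $f(\partial\bm\Lambda\partial^{-1})$, where $f$ is a rational function with constant coefficients (Theorem \ref{th:rec}).
\item Its differential substitutions, of any order and with any number of components, form an explicit finite list up to equivalence (Theorem \ref{th:sub}). They are not assumed to be polynomial, homogeneous, Hamiltonian or compatible with the other flows.
\item Its local symmetries are exactly the flows of the hierarchy (Theorem \ref{th:sym}).
\end{enumerate}
To our knowledge the first two classifications are new in this generality, and already for the systems of \cite{D4}. The third is a by-product. The usual formal diagonalization \cite{MSY} requires distinct eigenvalues of the matrix at the highest derivative. This fails for both $D_4^{(1)}$ systems of \cite{D4}, and we impose no condition on that matrix.

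Section 2 contains the algebraic preliminaries. In Section 3 we describe the linearized equation in terms of the Lax pair and find the recursion operators. In Section 4 we show that the fibres of any substitution come from gauge transformations rational in the spectral parameter, and we classify them. Section 5 treats the three algebras of $D_4$-type. Each numbered statement summarizes the derivation that precedes it.

\section{Kac-Moody algebras and their parabolic subalgebras}

\subsection{The Coxeter grading}

Let $\g$ be a complex simple Lie algebra with Killing form $\langle\,,\rangle$. Let $C$ be a Coxeter automorphism of order $h$ and height $\kappa\in\{1,2,3\}$, the height being the order of the underlying diagram automorphism. Let $\g^{(k)}$ be its eigenspace with eigenvalue $\omega^k$, $\omega=e^{2\pi i/h}$. We put
\[
\G=\bigoplus_{k\in\mathbb Z}\G_k,\qquad \G_k=\g^{(k)}\la^k,\qquad z=\la^h .
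\]
The component of $X$ in $\G_k$ is $X_k$. The \emph{degree} of a series is the highest power of $\la$ in it. The coefficient of $\la^0$ in $\langle X,Y\rangle$ is denoted by $(X,Y)$. We use the following standard facts, see \cite{DS} and \cite[Ch.~8, 14]{Kac}.

\begin{itemize}
\item[(a)] The algebra $\g^{(0)}$ is abelian, of dimension $r$. The Chevalley generators $e_0,\dots,e_r$ and $f_0,\dots,f_r$ are bases of $\G_1$ and $\G_{-1}$ and generate $\G_{>0}$ and $\G_{<0}$. The $\g^{(0)}$-weights $\alpha_i$ of the $e_i$ obey a single linear relation $\sum a_i\alpha_i=0$, with coprime positive integers $a_i$. Multiplication by $z$ shifts the multidegree in $e_0,\dots,e_r$ by $\kappa(a_0,\dots,a_r)$.
\item[(b)] The element $J$ defined by $\la J=\sum e_i$ is regular semisimple. Its centralizer $\fh$ satisfies $\fh\cap\g^{(0)}=0$ and $\fh\cap\g^{(1)}=\C J$.
\end{itemize}
The $\alpha_i$ are distinct, so $\g^{(0)}$ and $\la J$ generate $\G_{\ge0}$.

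The splitting $\g=\fh\oplus\fh^\perp$ gives a splitting $\G=\fa\oplus\fm$ into diagonal and off-diagonal parts, $X=X^{\rm d}+X^{\rm f}$. Since $\gamma(J)\ne0$ for each root $\gamma$ of $(\g,\fh)$, all orbits of $C$ on the roots have length $h$. Let $\Gamma$ contain one root from each orbit. The coefficients of the root vectors $E_\gamma$, $\gamma\in\Gamma$, are coordinates on each $\fm_k$. In particular $|\Gamma|=r$.

\subsection{Subalgebras containing $\G_{\ge0}$}

For a proper subset $I\subset\{0,\dots,r\}$, possibly empty, let $\fn_I$ be the finite-dimensional subalgebra generated by $f_i$, $i\in I$, and let $\fp_I=\fn_I\oplus\G_{\ge0}$. On $\fn_I$ the operator $\ad\la J$ acts as the principal nilpotent element $\sum_{i\in I}e_i$. Hence it maps $\fn_I$ injectively into $\g^{(0)}\oplus\fn_I$.

We also use the grading $\G=\bigoplus\G_{[k]}$ in which $e_i$ has grade 0 for $i\in I$ and grade 1 otherwise. Then $\fp_I=\G_{[\ge0]}$, the form $(\,,)$ pairs $\G_{[k]}$ with $\G_{[-k]}$, and $\G_{[k+1]}=[\G_{[1]},\G_{[k]}]$ for $k\ge1$. We call $I$ \emph{special} if $z$ has grade 1. This means that $\kappa=1$ and that $I$ omits just one vertex, which has $a_i=1$.

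Consider the Lie algebras
\[
\G(z)=\C(z)\otimes_{\C[z,z^{-1}]}\G,\qquad \mathfrak D=\C(z)\,\la\partial_\la\ltimes\G(z).
\]
The first is a form of $\g$ over $\C(z)$. Let $\mathfrak q\subset\G(z)$ be a complex subalgebra that contains $\G_{\ge0}$ with finite codimension.

Suppose that the maximal order of a pole of the elements of $\mathfrak q$ at some $\la_0\neq0$ is $k\ge1$. The coefficients of $(\la-\la_0)^{-k}$ form a nonzero ideal of $\g$, since the values of $\G_{\ge0}$ at $\la_0$ fill $\g$. Commutators then give poles of order $2k$, a contradiction. Hence $\mathfrak q\subset\G$.

Put $I=\{i: f_i\in\mathfrak q\}$. This is a proper subset and $\fp_I\subset\mathfrak q$. Suppose $\mathfrak q\ne\fp_I$. A nonzero $y\in\G_{[-k]}$ with $k>1$ cannot commute with $\G_{[1]}$, for it would be orthogonal to $\G_{[k]}$. Taking commutators with $\G_{[1]}$, and then with $e_i$, $i\in I$, we find a nonzero $y\in\mathfrak q\cap\G_{[-1]}$ that commutes with all $e_i$, $i\in I$. It is orthogonal to $\sum_{i\in I}[e_i,\G_{[1]}]$, so it is a combination of the $f_j$, $j\notin I$. Their weights are distinct, so one of them lies in $\mathfrak q$. This contradiction shows that $\mathfrak q=\fp_I$.

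Next let $Z=\rho\la\partial_\la+Y\in\mathfrak D$ normalize $\fp_I$, and put $\nu=hz\rho$. From $[Z,zy]=z[Z,y]+\nu y$ we get $\nu\fp_I\subset\fp_I$. As $\fp_I$ is a free $\C[z]$-module of finite rank, $\nu\in\C[z]$. In a basis of this module let $A(z)$ be the matrix of $Z$, and let $\Delta(z)\not\equiv0$ be the determinant of the Killing form. Invariance of the form gives $\nu\,\partial_z\Delta=2\Delta\tr A$. If $\nu(0)\ne0$, then $\Delta(0)\neq0$, that is, $(\,,)$ is nondegenerate on $\fp_I/z\fp_I$. This forces $\G_{[1]}\subset z\fp_I$, so $I$ is special.

\begin{lemma}\label{l:par}
Every subalgebra of $\G(z)$ containing $\G_{\ge0}$ with finite codimension is one of the $\fp_I$. If $\rho\la\partial_\la+Y$ normalizes $\fp_I$, then $z\rho\in\C[z]$. If $I$ is not special, then moreover $\rho\in\C[z]$.
\end{lemma}

\begin{remark}\label{r:sp}
Let $I$ be special and let $e_*$ be the generator at the omitted vertex. Then $\G_{[0]}\simeq\g$, and its lowest root vector $z^{-1}e_*$ spans the lowest component of $\fn_I$, which has degree $1-h$. The operator of the grading $\G_{[k]}$ is $h^{-1}\la\partial_\la+c$ with $0\ne c\in\g^{(0)}$. The element
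\[
\mathsf d=z^{-1}(h^{-1}\la\partial_\la+c)\in\mathfrak D
\]
normalizes $\fp_I$, annihilates $\g^{(0)}$ and sends $\la J$ to $z^{-1}e_*$. Since $I$ is a maximal proper subset, Lemma \ref{l:par} shows that $\fp_I$ is its own normalizer in $\G(z)$.
\end{remark}

\section{Lax representations and recursion operators}

\subsection{The Lax pairs}

Let $q_1,\dots,q_r$ be the coordinates of $Q\in\g^{(0)}$ and $q_i^{(k)}=\partial_x^kq_i$. Let $\F$ be the field of germs, at any fixed point, of meromorphic functions of finitely many $q_i^{(k)}$. It contains all rational functions. The \emph{order} of a nonconstant $f\in\F$ is the largest $k$ such that $f$ depends on some $q_i^{(k)}$. The total derivative $\partial_x$ raises it exactly by one. We give $q_i^{(k)}$ the weight $k+1$. The symbols $\hat\G,\hat\fa,\hat\fm$ denote the corresponding spaces of Laurent series in $\la^{-1}$ with coefficients in $\F$.

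Absorbing the constant factors of \cite{D4} into $Q$ and $J$, we write
\[
L=\partial_x+Q+\la J .
\]
We recall the construction of the hierarchy \cite{DS}. There is a unique $U\in\hat\fm$ of negative degree such that $g=e^U$ satisfies
\begin{equation}\label{dress}
g^{-1}Lg=\partial_x+\la J+H,\qquad H=\sum_{j>0}\mathsf h_j\la^{-j}\in\hat\fa .
\end{equation}
Here $U_{-j}$ and $\mathsf h_j$ are differential polynomials of weights $j$ and $j+1$, and $Q=[U_{-1},\la J]$. Put $T=e^{\ad U}$. For $b\in\fa_{>0}$ let $V_b=(Tb)_{\ge0}$. The condition $[L,\partial_b+V_b]=0$ defines the flow $\partial_bQ=\partial_x(Tb)_0$. These flows commute, and
\begin{equation}\label{dress2}
g^{-1}(\partial_b+V_b)g=\partial_b+b+G_b,\qquad G_b\in\hat\fa,\quad\deg G_b<0 .
\end{equation}
We write $\nabla_b=\partial_b+\ad V_b$. The choice $b=\la J$ gives $\partial_x$, $\nabla_x$ and $G_b=H$.

From now on we fix $K\in\fa_{>0}$ of degree $n>1$, not necessarily homogeneous, and study the equation
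\begin{equation}\label{mkdv}
\partial_tQ=F,\qquad F=\partial_x(TK)_0 .
\end{equation}
Thus $\partial_t=\partial_K$ and $\nabla_t=\nabla_K$. Adding a multiple of $\partial_x$ to $\partial_t$ affects none of our questions, so we assume $K_1=0$.

\subsection{Irreducibility of the Lax operator}

Let $\G_{\ge0}$ act on a complex vector space $\mathcal E$. Then $\nabla_x=\partial_x+Q+\la J$ acts on $\F\otimes\mathcal E$. Take a finite-dimensional invariant $\F$-subspace, and let $y_{ij}$ be the entries of its basis in reduced echelon form. Invariance expresses each $\partial_xy_{ij}$ as a polynomial in the $y_{kl}$ and $q_1,\dots,q_r$. This is impossible for a nonconstant entry of maximal order, so all entries are constant. The subspace is therefore $\F\otimes\mathcal E'$. Since $1,q_1,\dots,q_r$ are linearly independent, $\mathcal E'$ is invariant under $\g^{(0)}$ and $\la J$, hence under $\G_{\ge0}$. The argument applies to the graph of a map as well, and it holds with $\C(z),\F(z)$ in place of $\C,\F$.

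\begin{lemma}\label{l:const}
Finite-dimensional $\nabla_x$-invariant subspaces of the spaces $\F\otimes\mathcal E$, and linear maps between them that commute with $\nabla_x$, come from $\G_{\ge0}$-submodules and their homomorphisms. The same holds over $\F(z)$.
\end{lemma}

We apply this to $\V=\F(z)\otimes_{\C(z)}\G(z)$, embedded in $\hat\G$ by expansion at infinity. The subalgebra $\G_{\ge0}$ spans $\G(z)$, whose adjoint representation is absolutely irreducible. So $\V$ is irreducible and has only scalar endomorphisms.

For $\gamma\in\Gamma$ let $P_\gamma$ be the space $\F((\la^{-1}))$ with the operators $\nabla_b=\partial_b+\gamma(b+G_b)$. In particular
\[
\nabla_x=\partial_x+p_\gamma(\la),\qquad p_\gamma(\la)=\gamma(J)\la+\sum_{j>0}\gamma(\mathsf h_j)\la^{-j}.
\]
Let $\iota_\gamma\colon\V\to P_\gamma$ send $X$ to the coefficient of $E_\gamma$ in $T^{-1}X$. This map is nonzero and $\F(z)$-linear, and by (\ref{dress2}) it commutes with all $\nabla_b$. Its kernel is invariant, hence zero.

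\begin{lemma}\label{l:irr}
The space $\V$ has no $\nabla_x$-invariant $\F(z)$-subspaces other than $0$ and $\V$. Its endomorphisms commuting with $\nabla_x$ are the multiplications by $\C(z)$. Each $\iota_\gamma$ is injective.
\end{lemma}

\subsection{The linearized equation}

Let $\Omega$ be the $\F$-space with basis $dq_i^{(k)}$. The flows act on it by Lie derivatives, and it is a free module with basis $dq_1,\dots,dq_r$ over the ring $\F[\partial]$ of differential operators. Let $\Psi=\F((\partial^{-1}))$ be the skew field of pseudodifferential operators, and put $\hat\Omega=\Psi\otimes_{\F[\partial]}\Omega$. The description of $\Omega$ given below is a cotangent version of the picture in \cite{FF,EF}.

The series $\theta=dg\,g^{-1}$ has negative degree and coefficients in $\Omega\otimes\g$. Applying $d$ to (\ref{dress2}) gives
\begin{equation}\label{theta}
\nabla_b\theta=T\,dG_b-dV_b,\qquad\text{in particular}\qquad\nabla_x\theta=T\,dH-dQ .
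\end{equation}
Pair the last identity with $Tb$, where $0\ne b\in\fa_j$. We get $\partial_x(Tb,\theta)=d(b,H)-(Tb,dQ)$. Hence the variational derivative $\grad(b,H)$ equals $(Tb)_0$. By (\ref{dress}) its part linear in $Q$ is $\pm[b,(\ad\la J)^{-j}Q^{(j-1)}]$. This is nonzero, because $\gamma(b)\ne0$ for some $\gamma\in\Gamma$.

\begin{lemma}\label{l:grad}
For a nonzero linear form $\ell$ on $\fh\cap\g^{(-j)}$, the variational derivative $\grad\ell(\mathsf h_j)$ has weight $j$ and order exactly $j-1$.
\end{lemma}

Now put
\[
W=\{w\in\F\otimes\G_{>0}:\ \deg\,(T^{-1}w)^{\rm d}<0\},\qquad\pi(w)=(w,\theta)\in\Omega .
\]
The space $W$ is invariant under all $\nabla_b$, and (\ref{theta}) gives $\partial_b\pi(w)=\pi(\nabla_bw)$. The leading term of any $w\in W$ is off-diagonal, and $\nabla_x$ acts on leading terms by the bijections $\ad\la J\colon\fm_k\to\fm_{k+1}$. Hence $W$ is freely generated over $\F[\partial]$ by $\fm_1$. On $\fm_1$ we have $\pi(w)=(w,dU_{-1})$, which is a bijection onto the complex span of the $dq_i$. Thus $\pi$ is an isomorphism.

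On $P_\gamma$ the operator $\nabla_x$ is invertible and raises the degree by one. So $P_\gamma$ is a one-dimensional $\Psi$-space with basis $1$, where $\partial$ acts as $\nabla_x$. The map $\bigoplus\iota_\gamma$ sends a basis of $\fm_1$ to a $\Psi$-basis of $\bigoplus P_\gamma$. We may therefore identify, compatibly with all flows,
\begin{equation}\label{chain}
\Omega=W\subset\V\subset\hat\Omega=\bigoplus_{\gamma\in\Gamma}P_\gamma .
\end{equation}
Here $dq_i^{(k)}$ has degree $k+1$ and a constant leading coefficient.

\begin{remark}\label{r:ker}
The kernel of $\partial_t$ in $\F$ is $\C$. Indeed, choose $\gamma$ with $\gamma(K)\ne0$. Then $\nabla_t$ raises degrees in $P_\gamma$ and is injective there. So $\partial_tf=0$ implies $\iota_\gamma(df)=0$, and $df=0$ by Lemma \ref{l:irr}.
\end{remark}

\subsection{The master recursion operator}

A \emph{formal recursion operator} of (\ref{mkdv}) is an $r\times r$ matrix $S$ over $\Psi$ with
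\[
\partial_t(S)=[F_*,S],
\]
where $F_*$ is the Fr\'echet derivative of $F$. Since $\partial_t\,dQ=F_*dQ$, this says that the $\Psi$-linear map $dQ\mapsto S\,dQ$ of $\hat\Omega$ commutes with $\nabla_t$. We call $S$ \emph{rational} if its entries lie in the skew field of fractions of $\F[\partial]$, cf.\ \cite{Carp}. This class includes all operators built from finitely many differential operators and their inverses.

In our normalization the elementary operators of \cite{D4} are
\[
\Lambda_sZ=-\ad_J^{-1}\Big(\partial Z+[Q,Z]^{\rm f}-\big[Q,\partial^{-1}[Q,Z]^{\rm d}\big]\Big),\qquad Z\in\fh^\perp\cap\g^{(s)} .
\]
The master operator is $\bm\Lambda=\Lambda_1\Lambda_2\cdots\Lambda_h$. We put
\[
\R=\partial\,\bm\Lambda\,\partial^{-1}.
\]
It is rational, of order $h$, and its leading coefficient is invertible. Let us find its action in (\ref{chain}).

Put $\Theta=\theta-T\partial^{-1}dH=\sum_{k\ge1}\vartheta_k\la^{-k}$ and $\vartheta_0=\partial^{-1}dQ$, so that $\vartheta_k\in\hat\Omega\otimes\g^{(-k)}$. By (\ref{theta}) we have $\nabla_x\Theta=-dQ$, that is,
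\[
\partial\vartheta_k+[Q,\vartheta_k]+[J,\vartheta_{k+1}]=0,\qquad k\ge0 .
\]
Separating the diagonal and off-diagonal parts gives $\vartheta_h=\bm\Lambda\vartheta_0$.

The map $X\mapsto(X,\Theta)$ from $\F\otimes\G_{>0}$ to $\hat\Omega$ is $\F[\partial]$-linear and equals $\pi$ on $W$. Every $X$ is sent into $W$ by some nonzero differential operator: take one that kills the finitely many coordinates of $(T^{-1}X)^{\rm d}_{>0}$. Hence this map coincides with the embedding (\ref{chain}). Replacing $X$ by $zX$, we see that multiplication by $z$ in $\hat\Omega$ sends $\vartheta_1$ to $\vartheta_{h+1}$. Therefore
\begin{equation}\label{Rz}
z\,dQ=-z[J,\vartheta_1]=-[J,\vartheta_{h+1}]=\partial\vartheta_h=\R\,dQ .
\end{equation}
So $\R$ acts as multiplication by $z$. In particular it is a recursion operator.

\subsection{Formal recursion operators}

Section 4 requires recursion operators with more general coefficients. Let $N$ be a finite-dimensional $\F$-space with commuting operators $\partial_x,\partial_t$ that obey the Leibniz rule, and let $N^0$ be their common kernel. The field of constants of either derivation is $\C$, by Remark \ref{r:ker}. Hence solutions in $N$ of $\partial_xy=\text{const}\cdot y$ (with a fixed constant), or of $\partial_ty=0$, that are independent over $\C$ are independent over $\F$.

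The space $N\otimes P_\beta=N((\la^{-1}))$ is again a $\Psi$-space. By a \emph{morphism} we mean a $\Psi$-linear map commuting with $\nabla_t$. Equivalently, it is an $\F$-linear map that commutes with $\nabla_x$ and $\nabla_t$ and raises degrees by a bounded amount. We now find all morphisms $S\colon P_\gamma\to N\otimes P_\beta$ for $\beta,\gamma\in\Gamma$, assuming that a nonzero one exists.

\emph{The leading coefficients.} Write $\nabla_t1=A_\gamma1$ in $P_\gamma$, with $A_\gamma\in\Psi$. Write $S(1)=\mathsf S1$, where $\mathsf S=y\partial^k+\dots$ has coefficients in $N$. Commutation with $\nabla_t$ reads
\[
\partial_t(\mathsf S)=A_\gamma\mathsf S-\mathsf SA_\beta .
\]
If $\gamma(K)=0$, then $A_\gamma$ has negative order. Otherwise its order is $\deg\gamma(K)\ge2$, and its two top coefficients are constant, because $\partial^j1=(\gamma(J)\la)^j+O(\la^{j-2})$.

If both $A_\gamma$ and $A_\beta$ have negative order, we get $\partial_ty=0$. If not, they have the same leading term, and the next order gives $\partial_xy=\text{const}\cdot y$, with a constant independent of $S$. In both cases the leading coefficients of all morphisms span a finite-dimensional complex space.

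Morphisms can be multiplied by elements of $\C((\la^{-1}))$. Choose $S_1,\dots,S_d$ so that the $s_i=S_i(1)$ have degree 0 and their leading coefficients form a basis of that space. Cancelling leading terms successively, we see that the $S_i$ form a basis of all morphisms over $\C((\la^{-1}))$. In particular
\[
S_i(\la v)=\sum_j\phi_{ij}(\la)S_j(v),\qquad\phi=\frac{\beta(J)}{\gamma(J)}\,\la\,\mathbf 1+O(1).
\]
The leading term of $\phi$ follows from $\la=\gamma(J)^{-1}\nabla_x1+O(\la^{-1})$. For the column $\vec s=(s_i)$, the identities $S_i\nabla_x1=\nabla_xS_i1$ become
\begin{equation}\label{vecs}
\partial_x\vec s=\big(p_\gamma(\phi)-p_\beta(\la)\big)\vec s .
\end{equation}

\emph{The eigenvalues of $\phi$.} Let $\mu$ be an eigenvalue. It is a series in $\la^{-1/e}$ for some $e$, and it has degree 1. Multiplying (\ref{vecs}) by a left eigenvector we get
\[
\partial_xs=Ps,\qquad0\ne s\in N((\la^{-1/e})),\qquad P=p_\gamma(\mu)-p_\beta(\la).
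\]
In a basis of $N$ the operator $\partial_x$ has the form $\partial_x+\mathsf A$, where the entries of $\mathsf A$ have order at most some $m\ge0$. After reordering the basis write $s=f\mathsf y$, where $f$ is a scalar series and $\mathsf y=(1,y_2,y_3,\dots)$ has entries in $\F[[\la^{-1/e}]]$. Then
\[
P=\partial_xf/f+(\mathsf A\mathsf y)_1,\qquad\partial_xy_i=(\mathsf A\mathsf y)_1y_i-(\mathsf A\mathsf y)_i .
\]
By induction on the power of $\la^{-1/e}$, the second equation shows that all coefficients of the $y_i$ have order at most $m$; otherwise its left side would have higher order than its right side for some $i$. Since $\grad(\partial_xf/f)=0$, all coefficients of $\grad P$ have order at most $2m$.

The part of $\grad P$ of weight $j$ is $\grad\,(\mu^{-j}\gamma-\la^{-j}\beta)(\mathsf h_j)$. By Lemma \ref{l:grad},
\begin{equation}\label{mu}
\mu^{-j}\gamma=\la^{-j}\beta\quad\text{on }\fh\cap\g^{(-j)}\quad\text{for all }j>2m+1 .
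\end{equation}
Evaluate this on $J$ for two consecutive values $j\equiv-1\pmod h$. We find $(\mu/\la)^h=1$, so $\mu=\omega^k\la$. Then (\ref{mu}) says that $\beta=\gamma\circ C^k$. By the choice of $\Gamma$ this gives $\beta=\gamma$ and $\mu=\la$.

\emph{Absence of Jordan blocks.} If $\phi\ne\la\mathbf 1$, a Jordan block and (\ref{vecs}) give $s,s'\in N((\la^{-1}))$ with
\[
s\ne0,\qquad\partial_xs=0,\qquad\partial_xs'=(\partial_\la p_\gamma)\,s .
\]
Choose a basis of $N$ whose first $k$ vectors form a complex basis of $\ker\partial_x$. We may assume that the first coordinate $\sigma\in\C((\la^{-1}))$ of $s$ is nonzero. The coordinates $s'_l$, $l>k$, obey a homogeneous linear system with coefficients from $\mathsf A$, so their coefficients have bounded order. The first coordinate gives
\[
\partial_xs'_1+\sum_{l>k}\mathsf A_{1l}s'_l=\sigma\,\partial_\la p_\gamma .
\]
Hence $\grad\partial_\la p_\gamma$ has bounded order. This contradicts Lemma \ref{l:grad} for large $j\equiv-1\pmod h$.

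Thus $\phi=\la\mathbf 1$. Every morphism commutes with $\la$ and is the multiplication by $S(1)$. Commutation with $\nabla_x$ and $\nabla_t$ then means that the coefficients of $S(1)$ lie in $N^0$.

\begin{lemma}\label{l:mor}
For $\beta\ne\gamma$ there are no nonzero morphisms $P_\gamma\to N\otimes P_\beta$. For $\beta=\gamma$ the morphisms are the multiplications by elements of $N^0((\la^{-1}))$.
\end{lemma}

\subsection{Rational recursion operators}

By Lemma \ref{l:mor} with $N=\F$, a morphism $\sigma\colon\hat\Omega\to\hat\Omega$ multiplies each $P_\gamma$ by a series with constant coefficients. In particular it is $\F(z)$-linear. So $\{v\in\V:\sigma v\in\V\}$ is a $\nabla_x$-invariant $\F(z)$-subspace of $\V$. If it is nonzero, Lemma \ref{l:irr} shows that $\sigma$ preserves $\V$ and acts there as an element of $\C(z)$. Since $\V$ generates $\hat\Omega$, we have
\begin{equation}\label{crit}
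\sigma v\in\V\ \text{ for some }0\ne v\in\V\quad\Longrightarrow\quad\sigma\in\C(z).
\end{equation}

Let $\sigma$ come from a rational operator $S$, and let $B\in\F[\partial]$ be a common left denominator of the first row of $S$. Then $\sigma(B\,dq_1)\in\Omega$. By (\ref{crit}) and (\ref{Rz}), $S$ is a rational function of $\R$. Conversely, a nonzero polynomial in $\R$ has an invertible leading coefficient, so it has a rational inverse. We have proved the first main result.

\begin{theorem}\label{th:rec}
For every affine Kac-Moody algebra and every equation (\ref{mkdv}) with $n>1$, the algebra of formal recursion operators is a direct sum of $r$ copies of $\C((\la^{-1}))$. The rational recursion operators are exactly the operators $f(\R)$ with $f\in\C(z)$. The order of each nonzero one is a multiple of $h$.
\end{theorem}

\section{Differential substitutions and symmetries}

A \emph{differential substitution} of (\ref{mkdv}) is a finite set $u$ of functions $u_j\in\F$, not all constant, such that each $\partial_tu_j$ is a function of the $u_l$ and their $x$-derivatives. We understand this locally, near a generic point. By the rank theorem it means that
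\[
M_u=\sum_j\F[\partial]\,du_j\subset\Omega
\]
is invariant under $\partial_t$. Two substitutions are \emph{equivalent} if they have the same module $M_u$. This means that each is locally a function of the other and its $x$-derivatives.

\subsection{The Miura maps}\label{s:miura}

We first describe the substitutions that will make up the list. The maps $u^I$ below are those of \cite{DS,dGHM}. The additional ones come from the known Galilean symmetry, see e.g.\ \cite{Wu}.

Choose a graded complement $\mathfrak s$ of $[\la J,\fn_I]$ in $\g^{(0)}\oplus\fn_I$. It has dimension $r$. Solving degree by degree, one finds a unique $\mathsf n\in\F\otimes\fn_I$ with
\[
e^{\mathsf n}Le^{-\mathsf n}=\partial_x+\la J+u^I,\qquad u^I\in\F\otimes\mathfrak s .
\]
The components $u_1,\dots,u_r$ of $u^I$ are differential polynomials, and those in $\G_{-k}$ have weight $k+1$. Let $M_I$ be their module. For $I=\emptyset$ we have $u^I=Q$.

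If $I$ is special, the component $u_r$ along $z^{-1}e_*$ has weight $h$, and the others have smaller weights. In this case we also consider
\begin{equation}\label{exc}
\bar u^I=(u_1,\dots,u_{r-1},\partial_xu_r),
\end{equation}
with module $\bar M_I$.

With $\eta=e^{-\mathsf n}de^{\mathsf n}\in\Omega\otimes\fn_I$ we have
\begin{equation}\label{du}
du^I=e^{\ad\mathsf n}(dQ-\nabla_x\eta).
\end{equation}
Modulo $M_I$ this gives $\nabla_x\eta=dQ$. So the coordinates of $\eta$ span a $\partial_x$-invariant subspace of $\Omega/M_I$ that contains all $dq_i$. Hence $\codim M_I\le\dim\fn_I$.

Next let $N$ be a quotient of the $\F[\partial]$-module $\Omega$, and let $\delta f$ be the class of $df$ in $N$. Let $Y\in N\otimes\fn_I$ and $\nu\in N$, where the terms with $\nu$ are present only for special $I$. Then
\begin{equation}\label{inv}
\delta Q+\nu z^{-1}e_*=\nabla_xY\quad\Longrightarrow\quad\delta u^I=-\nu z^{-1}e_* .
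\end{equation}
Indeed, $z^{-1}e_*$ is central in $\fn_I$ and lies in $\mathfrak s$. By (\ref{du}) the $\mathfrak s$-valued element $\delta u^I+\nu z^{-1}e_*$ equals $[\partial_x+\la J+u^I,Y']$ for some $Y'\in N\otimes\fn_I$. If $Y'\ne0$, the leading term of this commutator is a nonzero element of $N\otimes[\la J,\fn_I]$, which is impossible.

Every element of $\F\otimes\fm_k$, $k\ge1$, is the leading term of some $w\in W$. Therefore
\begin{equation}\label{orth}
\deg\xi<0,\quad(W,\xi)=0\quad\Longrightarrow\quad\text{the leading term of $\xi$ is diagonal}.
\end{equation}
Since $\fn_I\cap\fa=0$, the pairing maps $\Omega=W$ onto the dual $N_I$ of $\F\otimes(\fp_I/\G_{\ge0})$. Take $N=N_I$, and let $Y\in N_I\otimes\fn_I$ be the canonical element. It is horizontal modulo $\G_{\ge0}$, so $\nabla_xY=[\la J,Y_{-1}]$. Pairing with $\fm_1$ gives $\delta U_{-1}=Y_{-1}^{\rm f}$, whence $\delta Q=-\nabla_xY$. By (\ref{inv}), $M_I$ lies in the kernel of $\Omega\to N_I$. Comparing codimensions we get
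\begin{equation}\label{MI}
M_I=W\cap\fp_I^\perp,\qquad\Omega/M_I=N_I .
\end{equation}
This space is invariant under all $\nabla_b$, so $u^I$ is a substitution.

For special $I$ put
\[
\xi=\mathsf d-g\,(hz)^{-1}\la\partial_\la\,g^{-1}=z^{-1}\big(c+h^{-1}\la(\partial_\la g)g^{-1}\big),
\]
and $\chi(w)=(w,\xi)$ for $w\in M_I$. By (\ref{dress2}),
\[
\nabla_b\xi=-[\mathsf d,V_b]+(hz)^{-1}T\la\partial_\la(b+G_b).
\]
For $\deg b<h$ this is orthogonal to $M_I$. So $\chi$ commutes with $\partial_x$, and also with $\partial_t$ if $n<h$.

The leading term $z^{-1}c$ of $\xi$ is off-diagonal and has degree $-h$. By (\ref{orth}) no element of $\xi+\F\otimes\fn_I$ is orthogonal to $W$, so $\chi\ne0$. By the weights, $\chi(du_j)=0$ for $j<r$, and $\chi(du_r)$ is a constant. Thus $\bar M_I\subset\ker\chi$. As $\bar M_I$ has codimension at most one in $M_I$, we get $\bar M_I=\ker\chi$. Hence $\bar u^I$ is a substitution when $n<h$, and $\codim\bar M_I=\dim\fn_I+1$.

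\begin{remark}\label{r:order}
We have $M_{I'}\subset M_I$ if and only if $I\subset I'$. One direction follows from (\ref{MI}). For the other, Lemma \ref{l:const} gives an embedding $\fp_I/\G_{\ge0}\to\fp_{I'}/\G_{\ge0}$. The image of $f_i$, $i\in I$, has weight $-\alpha_i$ and is killed by $\la J$, so it has degree $-1$ and $i\in I'$. Also, $\bar M_{I'}\subset M_I$ implies $M_{I'}\subset M_I$, because $M_{I'}/\bar M_{I'}\simeq\F$ and $\fn_I$ has no zero weight. In particular all the modules $M_I$, $\bar M_I$ are different.
\end{remark}

\subsection{Reduction to gauge transformations}\label{s:gauge}

Let $u$ be an arbitrary substitution and $M=M_u$. The subspace $\Psi M\subset\hat\Omega$ is invariant under $\nabla_t$. The $P_\gamma$ are one-dimensional over $\Psi$ and pairwise non-isomorphic by Lemma \ref{l:mor}, so $\Psi M$ is a sum of some of them. By Lemma \ref{l:irr} a nonzero element of $M$ has a nonzero component in every $P_\gamma$. Hence $\Psi M=\hat\Omega$. Since $\F[\partial]$ is a principal ideal domain, $M$ is free of rank $r$, and $N=\Omega/M$ is finite-dimensional over $\F$.

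Following the idea of \cite{Sok}, we pass to the space $D=N^*$ of vector fields annihilating $M$. Here a vector field is an $\F$-linear form on $\Omega$, viewed as a derivation of $\F$. In this subsection and the next we use only the following property:
\begin{equation}\label{adm}
\dim_\F D<\infty,\qquad[D,D]\subset D,\qquad[\partial_x,D]\subset D,\qquad[\partial_t,D]\subset D .
\end{equation}
As before, $\delta f$ is the class of $df$ in $N$. A subscript $X\in D$ denotes contraction with the factor $N$.

The Lie derivatives $\cL_X$, $X\in D$, preserve $M$. On $M$ they are $\F$-linear in $X$, and $[\cL_X,\cL_{X'}]=\cL_{[X,X']}$. Together they form a map $\cL\colon M\to N\otimes M$ that commutes with $\nabla_x,\nabla_t$ and satisfies $\cL(fv)=\delta f\otimes v+f\cL v$. Using a basis $v_1,\dots,v_r$ of $M$, we extend it to $\hat\Omega$ by
\[
\cL\sum_{i,j}f_{ij}\partial^jv_i=\sum_{i,j}\big(\delta f_{ij}\otimes\partial^jv_i+f_{ij}\,\partial^j\cL v_i\big).
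\]
The extension obeys the same Leibniz rule, commutes with $\nabla_x$, and raises degrees by a bounded amount. Its commutator with $\nabla_t$ is $\Psi$-linear and vanishes on $M$, so it is zero.

The components $P_\gamma\to N\otimes P_\beta$ of $\cL$ with $\beta\ne\gamma$ are morphisms, and so is the commutator $[\cL,\la]$. Lemma \ref{l:mor} therefore gives
\begin{equation}\label{diag}
\cL=\delta+\rho_\gamma\la\partial_\la+c_\gamma\ \text{ on }P_\gamma,\qquad\rho_\gamma\in N^0((\la^{-1})),\quad c_\gamma\in N((\la^{-1})).
\end{equation}

Since $\R$ is rational and $N$ is finite-dimensional, some nonzero $v=B\,dq_1$ with $B\in\F[\partial]$ satisfies
\begin{equation}\label{vz}
v\in M,\qquad zv\in M .
\end{equation}
Then $[\cL,z]v\in N\otimes\V$. Apply (\ref{crit}) to the components of $[\cL,z]$ in a basis of $N^0$. It follows that all $\rho_\gamma$ are equal to one element $\rho\in N^0\otimes\C(z)$. We put
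\[
\nu=hz\rho,\qquad\tilde\delta=\delta+\rho\la\partial_\la .
\]

By Lemma \ref{l:irr}, $M$ spans $\V$ over $\F(z)$. Hence $\cL$ maps $\V$ into $N\otimes\V$. Let $\tilde\delta$ act on the elements of $\V$ as on $\g$-valued functions of $\la$. Then $\cL=\tilde\delta+\mathcal B$ on $\V$, where $\mathcal B$ is $\F(z)$-linear. Define $Y\in N\otimes\V$ by
\[
\langle Y,y\rangle=\tr(\mathcal B\ad y),\qquad y\in\V .
\]
The projection $\mathcal B\mapsto Y$ is equivariant and sends $\ad y$ to $y$. Applied to $[\nabla_b,\cL]=0$, it gives
\begin{equation}\label{gauge}
\nabla_bY=\tilde\delta V_b,\qquad b=\la J,\ K .
\end{equation}
So along $D$ the Lax pair changes by a rational gauge transformation, combined with a change of the spectral parameter.

After conjugation by $g$ these equations read
\begin{equation}\label{gauge2}
\partial_b\tilde Y+[b+G_b,\tilde Y]=\tilde\delta(b+G_b),\qquad\tilde Y=T^{-1}Y+g^{-1}\tilde\delta g .
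\end{equation}
The leading term of the off-diagonal part for $b=\la J$ shows that $\tilde Y$ is diagonal.

\subsection{The poles at finite points}\label{s:poles}

Suppose that a monic irreducible polynomial in $\F[z]$ with nonconstant coefficients divides the denominator of $Y$. Its $x$-derivative is nonzero and has lower degree, so $\nabla_xY$ has a pole of higher order there. But the right side of (\ref{gauge}) has poles only at constant points. Hence the denominator of $Y$ lies in $\C[z]$, and
\[
Z_X=\rho_X\la\partial_\la+Y_X\in\F\otimes_\C\mathfrak D,\qquad X\in D .
\]
For $b=\la J$, equation (\ref{gauge}) is equivalent to
\begin{equation}\label{comm}
[L,X+Z_X]=[\partial_x,X]+Z_{[\partial_x,X]} .
\end{equation}
Since $X(Q)\in\F\otimes\G_{\ge0}$, the map $X\mapsto Z_X$ from $D$ to $\F\otimes(\mathfrak D/\G_{\ge0})$ is $\F[\partial]$-linear. By Lemma \ref{l:const} its image is $\F\otimes(\fp/\G_{\ge0})$, where $\fp\subset\mathfrak D$ is a complex subspace with $[\G_{\ge0},\fp]\subset\fp$.

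We claim that $\fp$ is a subalgebra. Consider the $\F$-bilinear expression
\[
\Xi(X,X')=X(Z_{X'})-X'(Z_X)+[Z_X,Z_{X'}]-Z_{[X,X']} .
\]
Its coefficient at $\la\partial_\la$ is the same as that of the operator $[\cL_X,\cL_{X'}]-\cL_{[X,X']}$. This operator kills both elements (\ref{vz}), so the coefficient vanishes, and $\Xi$ takes values in $\V$. By (\ref{comm}) and the Jacobi identity,
\[
\nabla_x\Xi(X,X')=\Xi([\partial_x,X],X')+\Xi(X,[\partial_x,X']).
\]
So the values of $\Xi$ span a finite-dimensional $\nabla_x$-invariant $\F$-subspace of $\V\subset\hat\Omega$. Since $\nabla_x$ raises degrees in $\hat\Omega$, we get $\Xi=0$. The space $\fp$ is constant, so $X(Z_{X'})\in\F\otimes\fp$. Hence $[Z_X,Z_{X'}]\in\F\otimes\fp$, which proves the claim.

Now Lemma \ref{l:par} applies to the ideal $\fp\cap\G(z)$ of $\fp$.

\begin{lemma}\label{l:fin}
If $D$ satisfies (\ref{adm}), it maps onto $\F\otimes(\fp/\G_{\ge0})$, where $\fp$ is a subalgebra of $\mathfrak D$ and $\fp\cap\G(z)=\fp_I$ for some proper subset $I$. The function $\nu$ is a polynomial in $z$, and $\nu(0)=0$ unless $I$ is special.
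\end{lemma}

\subsection{The behavior at infinity and the classification}

We now use the fact that $M$ contains an exact form $du_j\ne0$. Let $s\ne0$ be its component in $P_\gamma$, and $s'=\nabla_xs$. Both are killed by $\cL$, so (\ref{diag}) gives $\tilde\delta(s'/s)=0$. Since $s'/s=\gamma(J)\la+O(1)$, we conclude that $\deg\rho<0$. Then $c_\gamma=-\tilde\delta s/s$ has degree at most 0. Moreover $\nu$ is a polynomial bounded at infinity, so it does not depend on $z$.

Extend $\tilde\delta+\mathcal B$ to $\hat\G$ and write $T^{-1}(\tilde\delta+\mathcal B)T=\tilde\delta+\tilde{\mathcal B}$. The projection of $\tilde{\mathcal B}$ is $\tilde Y$. By (\ref{diag}), the $E_\gamma$-coefficient of $\tilde{\mathcal B}y$ is $c_\gamma$ times that of $y$. This holds for $y\in T^{-1}\V$, and then for all $y\in\hat\G$ by linearity over $\F((z^{-1}))$.

For $b\in\fa$ the operator $(\ad b)\tilde{\mathcal B}$ thus has off-diagonal values and multiplies the $E_\gamma$-coefficient by $\gamma(b)c_\gamma$. Its trace $\langle\tilde Y,b\rangle$ has degree at most $\deg b$. As $\tilde Y$ is diagonal and $\fa_0=0$, we obtain
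\begin{equation}\label{neg}
\deg\tilde Y<0,\qquad\text{and hence}\qquad\deg Y<0 .
\end{equation}
There are two cases.

Let $\nu=0$. Then $\fp=\fp_I$, and $Y\in N\otimes\fn_I$ by (\ref{neg}). Equation (\ref{gauge}) reads $\delta Q=\nabla_xY$, so $M_I\subset M$ by (\ref{inv}). By Lemma \ref{l:fin}, $\codim M\ge\dim\fn_I=\codim M_I$. Hence $M=M_I$.

Let $\nu\ne0$. Then $I$ is special, and $\fp=\fp_I\oplus\C\mathsf d$ by Remark \ref{r:sp}. By (\ref{neg}) we have $\rho\la\partial_\la+Y=\nu\mathsf d+Y'$ with $Y'\in N\otimes\fn_I$. Equation (\ref{gauge}) reads $\delta Q+\nu z^{-1}e_*=\nabla_xY'$. By (\ref{inv}) and $\partial_x\nu=0$ we get $\bar M_I\subset M$. Since $\codim M\ge\dim\fn_I+1$, it follows that $M=\bar M_I$. Finally take $b=K$ in (\ref{gauge2}). The left side and $\tilde\delta G_K$ have negative degree, while $\rho\la\partial_\la K$ has degree $n-h$. Hence $n<h$.

Together with Subsection \ref{s:miura} this proves the second main result.

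\begin{theorem}\label{th:sub}
For every affine Kac-Moody algebra and every equation (\ref{mkdv}) with $n>1$, each differential substitution is equivalent to exactly one of the following:
\begin{enumerate}
\item[(i)] a Miura map $u^I$, where $I$ is one of the $2^{r+1}-1$ proper subsets of the vertices of the Dynkin diagram;
\item[(ii)] if $\kappa=1$ and $n<h$, a map $\bar u^I$ of the form (\ref{exc}), where $I$ omits a single vertex with $a_i=1$.
\end{enumerate}
All these maps are differential substitutions.
\end{theorem}

\begin{remark}
Every $M_u$ has rank $r$. So no substitution leads to a system with fewer than $r$ components, and none makes (\ref{mkdv}) triangular.
\end{remark}

\begin{remark}
Both theorems pass to the equations for $u^I$. A rational recursion operator of such an equation, conjugated by the Fr\'echet derivative $u^I_*$, is one for (\ref{mkdv}). Hence it is a rational function of $u^I_*\R(u^I_*)^{-1}$. By Remark \ref{r:order} its substitutions are the members of the list whose subset contains $I$. In particular an equation of KdV type, $|I|=r$, has no noninvertible substitution apart from (ii). For the Boussinesq system, with $A_2^{(1)}$ and $n=2$, case (ii) is the familiar passage to the variables $u_1,\partial_tu_1$.
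\end{remark}

\subsection{The symmetries}

A local symmetry of (\ref{mkdv}) is a vector field $X$ commuting with $\partial_x$ and $\partial_t$. For $X\ne0$ the space $D=\F X$ satisfies (\ref{adm}). So Subsections \ref{s:gauge} and \ref{s:poles} apply with $M=\ker X$, $N=\F$ and $\delta=X$.

The module $D$ is trivial, while each $f_i$ has nonzero weight. By Lemmas \ref{l:const} and \ref{l:fin} we get $I=\emptyset$. This set is not special, so $\rho\in\C[z]$. If $\rho\ne0$, the leading term of (\ref{gauge2}) for $b=\la J$ gives $f\in\F$ with $\partial_xf=1$, which is impossible. Hence $\rho=0$ and $Y\in\F\otimes\G_{\ge0}$.

Now (\ref{gauge2}) shows that $b=\tilde Y_{>0}$ is a constant element of $\fa_{>0}$. Then $Y=(T\tilde Y)_{\ge0}=V_b$, and $X(Q)=\nabla_xV_b=\partial_bQ$.

\begin{theorem}\label{th:sym}
The local symmetries of (\ref{mkdv}) with coefficients in $\F$ are exactly the flows $\partial_b$, $b\in\fa_{>0}$.
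\end{theorem}

\section{The equations of $D_4$-type}

The tables below list the types of the subdiagrams $I$, their numbers, and the weights of the fields $u^I$. The weights are the exponents of the subdiagram increased by one, together with $r-|I|$ weights equal to 1.

\subsection{The MKdV for $D_4^{(1)}$}

Here $r=4$ and $h=6$. The diagram is a star, and its four ends have $a_i=1$.
\begin{center}
\small
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Type & Number & Weights & Type & Number & Weights\\
\hline
$\emptyset$ & 1 & $1,1,1,1$ & $4A_1$ & 1 & $2,2,2,2$\\
$A_1$ & 5 & $1,1,1,2$ & $A_2$ & 4 & $1,1,2,3$\\
$2A_1$ & 6 & $1,1,2,2$ & $A_3$ & 6 & $1,2,3,4$\\
$3A_1$ & 4 & $1,2,2,2$ & $D_4$ & 4 & $2,4,4,6$\\
\hline
\end{tabular}
\end{center}
For $n=3$ and $n=5$ there are four more substitutions, with weights $2,4,4,7$. This gives 35 in total, against 31 for $n\ge7$.

The exponent 3 is double, and the theorems hold for every nonzero $K\in\fa_3$. They cover both third order systems of \cite{D4}, whose matrices at $\partial_x^3$ have the eigenvalues $2,0,-1,-1$ and $0,0,-1,1$. This degeneracy produces no additional symmetries and no rational recursion operator of positive order below 6.

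\subsection{The MKdV for $D_4^{(2)}$}

Here $r=3$ and $h=8$. The diagram is a chain of four vertices with double bonds at both ends. Every nontrivial equation of the hierarchy has 15 substitutions.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Type & $\emptyset$ & $A_1$ & $2A_1$ & $A_2$ & $B_2$ & $A_1+B_2$ & $B_3$\\
\hline
Number & 1 & 4 & 3 & 1 & 2 & 2 & 2\\
Weights & $1,1,1$ & $1,1,2$ & $1,2,2$ & $1,2,3$ & $1,2,4$ & $2,2,4$ & $2,4,6$\\
\hline
\end{tabular}
\end{center}
The least positive order of a rational recursion operator is 8.

\subsection{The MKdV for $D_4^{(3)}$}

Here $r=2$ and $h=12$. The diagram is a chain $0,1,2$ with one simple and one triple bond. Every nontrivial equation has 7 substitutions.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $\emptyset$ & $A_1$ & $2A_1$ & $A_2$ & $G_2$\\
\hline
Number & 1 & 3 & 1 & 1 & 1\\
Weights & $1,1$ & $1,2$ & $2,2$ & $2,3$ & $2,6$\\
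\hline
\end{tabular}
\end{center}
For instance, up to constant factors the substitution of type $2A_1$ has the components $\alpha_i(Q)^2-2\partial_x\alpha_i(Q)$, $i=0,2$. Any substitution from the fifth order system of \cite{D4} to another evolution system is equivalent to one of these seven. Although the orders $1,5,7,11,\dots$ of the flows repeat with period 6, there is no rational recursion operator of order 6. The least positive order is 12.

\section{Discussion and conclusions}

A single nontrivial mKdV equation determines its hierarchy, its field of rational recursion operators and its Miura maps. For every affine algebra the master recursion operator generates this field. The substitutions correspond to the parabolic subalgebras $\fp_I$ and, for height 1 and $n<h$, to the extensions $\fp_I\oplus\C\mathsf d$.

We have considered objects without explicit dependence on $x$ and $t$, and substitutions that leave these variables unchanged. Our equivalence is local. It does not distinguish an equation from its quotient by a finite group of symmetries, such as the one given by $q\mapsto q^2$ for the scalar mKdV equation. Substitutions that change $x$, and the opposite problem of finding all systems that map onto (\ref{mkdv}), are not treated here. Lemma \ref{l:fin} may be useful for the first of these problems, since it does not require the vector fields to have nonconstant invariants in $\F$.

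\end{document}
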